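# Waiting times without a threshold cutoff in locally observed crackling noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** A detection threshold cuts avalanches into pieces, and the gaps between the pieces appear as power-law waiting times. In the existing scaling picture this power law has the exponent of the event durations and ends at a time set by the threshold. We prove that the mechanism reaches much further when the detector covers only part of the system. We treat the Brownian force model of a $d$-dimensional interface with elastic exponent $\alpha$, for $\alpha\le d\le2\alpha$. For any fixed window and threshold, the waiting times have exponent $3-d/\alpha$ and no threshold cutoff. At $d=2\alpha$, the geometry of faults and dipolar domain walls, we obtain their asymptotic distribution in closed form, independent of both threshold and window, and an Omori law with $p=1$. For $d>\alpha$ the conjectured symmetry between waiting times and durations fails.

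---

Slowly driven disordered systems tend to move in bursts. The resulting crackling noise [1] is recorded as an activity signal $V(t)$, such as the velocity of a crack front [2] or a magnetic domain wall [3], or the slip rate of a fault [4]. The broad distributions of burst sizes and durations reflect a nearby depinning transition.

The timing of the bursts is harder to explain. The waiting times $T_{\rm W}$ between events often follow a power law, and the activity after an earthquake decays according to the Omori law $t^{-p}$, with $p$ close to one [5,6]. Independently triggered avalanches would seem to produce neither.

One remedy is to add a slow process such as viscoelastic relaxation [7]. Janićević *et al.* [8], building on Ref. [9], argued that a detection threshold $V_{\rm th}$ is enough, because it splits each avalanche into several events. From a conjectured symmetry between excursions above and below the threshold, they predicted

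$$\tau_{T_{\rm W}}=\tau_T,\qquad T_{{\rm W},0}\propto V_{\rm th}^{1/(\gamma-1)}.\tag{1}$$

Here $\tau_{T_{\rm W}}$ and $\tau_T$ are the waiting-time and duration exponents, $T_{{\rm W},0}$ is the waiting-time cutoff, and $\gamma$ is the size–duration exponent. They supported Eq. (1) with crack data and proposed that it applies generally, up to earthquakes. Later simulations found further seismic laws in thresholded signals [10,11]. To our knowledge, exact results concern only signals that are Markov processes in one variable [9,12,13], and Ref. [11] points to local thresholds as a direction for further work. Equation (1) also limits the mechanism: the power law ends at a time that shrinks as the detector improves.

Here we prove that this limit disappears when the detector has a finite field of view. An avalanche can then continue outside the window and come back much later. We derive the resulting waiting-time and Omori laws for a spatially extended interface with a sharp threshold, without scaling or symmetry assumptions.

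The detector records a weighted average of the local velocities $v_x$,

$$V(t)=\sum_x\phi_xv_x(t),\qquad \phi_x\ge0,\quad\sum_x\phi_x=1,$$

where $\phi$ has finite support $A\subset\mathbb Z^d$. A waiting period is a maximal time interval with $V<V_{\rm th}$. In the stationary state, let $R(T)$ be the mean number per unit time of waiting periods longer than $T$. At any fixed time resolution, $R$ is proportional to the cumulative waiting-time distribution, so the exponent is defined by $R(T)\propto T^{1-\tau_{T_{\rm W}}+o(1)}$.

Let $\Delta(T)$ be the probability that $V$ reaches the threshold during $[0,T]$. The first detection occurs at $t>0$ exactly when a waiting period longer than $t$ ends at $t$. Therefore

$$\Delta(T)=\Delta(0)+\int_0^TR(t)\,dt,\tag{2}$$

and $\Delta$ is concave.

We describe the interface by the Brownian force model, the mean-field theory of depinning avalanches [14–16]. Each site moves in its own Brownian force landscape and is pulled at velocity $\bar v\le1$ by a spring of stiffness $0<K\le1$. With friction and disorder strength set to one,

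$$dv_x=\big[(Lv)_x+K(\bar v-v_x)\big]dt+\sqrt{2v_x}\,dW_x,\qquad (Lv)_x=\sum_yJ_{y-x}(v_y-v_x),\tag{3}$$

where the $W_x$ are independent Wiener processes. The activity is a Poisson superposition of independent avalanches, whose durations are cut off at $T_0=1/K$.

The elastic kernel $J_x=J_{-x}\ge0$ is summable and connects the lattice. We assume

$$\psi(k)=\sum_xJ_x(1-\cos k\cdot x)\simeq D|k|^\alpha\quad(k\to0),\qquad 0<\alpha\le2,$$

where $\simeq$ means that the ratio tends to one. The only constant entering our asymptotic formulas is

$$c=\int_{\mathbb R^d}\frac{d^dk}{(2\pi)^d}\,e^{-D|k|^\alpha}.$$

Faults and dipolar domain walls have $d=2$, $\alpha=1$ and $c=1/(2\pi D^2)$. The crack-line kernel $J_x=\Gamma_0/x^2$ of Ref. [8] has $d=\alpha=1$ and $c=1/(\pi^2\Gamma_0)$.

For reference, consider a detector that averages over all $N$ sites of a periodic system. Then $NV$ is the one-variable process of Ref. [17]. For an isolated avalanche at $K=0$ that reaches the threshold, classical diffusion theory gives the mean number of gaps longer than $T$ as

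$$\sum_{n\ge1}\exp\!\big(-j_n^2T/4NV_{\rm th}\big),\tag{4}$$

where $j_n$ are the positive zeros of the Bessel function $J_1$ (Supplemental Material, S8). This has $\tau_{T_{\rm W}}=3/2$ and $T_{{\rm W},0}\propto V_{\rm th}$, which is the cutoff law of Eq. (1) with $\gamma=2$.

First, we give the waiting-time law for a finite window on the infinite lattice.

**Theorem 1.** *Fix $J$, $\phi$ and $V_{\rm th}>0$. Let $T\to\infty$, with $K$ and $\bar v$ allowed to depend on $T$.*

*(a) Let $d=2\alpha$. If $T/T_0\to0$ and $\bar vT/\ln T$ stays bounded, then*

$$R(T)\simeq\frac{\bar v}{c\ln T}\exp\!\Big(-\frac{\bar vT}{c\ln T}\Big).\tag{5}$$

*(b) Let $\alpha<d<2\alpha$. If $T/T_0\to0$ and $\bar vT^{d/\alpha-1}\to0$, then $R(T)/(\bar vT^{d/\alpha-2})$ stays between two positive constants.*

*(c) Let $d=\alpha$. If $\ln T/\ln T_0\to a\in(0,1)$, then*

$$\Delta(T)\simeq\frac{2\bar v}{c\ln(T_0/T)},\qquad R(T)=\bar v\,T^{-1+o(1)}.\tag{6}$$

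At slow driving, all three cases give

$$\tau_{T_{\rm W}}=3-d/\alpha.\tag{7}$$

The threshold is held fixed while $T\to\infty$, so it imposes no cutoff. Only the stiffness and the driving rate limit the range of the law. In Eqs. (5) and (6), the threshold and the window drop out of the amplitudes as well. Equation (5) describes the whole crossover from a scale-free regime to a nearly Poissonian one. In the scale-free regime, half of the waiting times longer than $T$ are also longer than $T^2$.

The proof (Supplemental Material, S1–S6) bounds the sharp detector from both sides by soft detectors that fire at rate $\lambda V(t)$. A soft detector is described exactly by a nonlinear lattice equation. At $d=\alpha$ and $d=2\alpha$, its long-time response turns out to be independent of $\lambda$, so the two bounds meet.

Next, we turn to the events themselves. Let $R_+(T)$ be the rate of excursions above the threshold that last longer than $T$. Then

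$$TR_+(T)\le\Pr[V>V_{\rm th}]\le\bar v/V_{\rm th}.$$

In cases (a) and (b) it follows that $R_+(T)/R(T)\to0$. The duration tail has exponent at least $2$, while Eq. (7) gives less than $2$. Thus neither relation in Eq. (1) holds at long times. The detected activity instead obeys an Omori law with a constant background.

**Theorem 2.** *Let $\alpha<d\le2\alpha$ and $p=d/\alpha-1$. Let $t\to\infty$, $t/T_0\to0$ and $\bar v\to0$. For every fixed $V_{\rm th}>0$ outside a countable set,*

$$\frac{\Pr[V(t)>V_{\rm th}\mid V(0)>V_{\rm th}]}{\Pr[V>V_{\rm th}]}\simeq1+\frac{c}{p\,\bar v\,t^{p}}.\tag{8}$$

For a fault the right-hand side is $1+1/(2\pi D^2\bar vt)$. A $1/t$ decay therefore arises from independent avalanches, with no memory kernel in the dynamics.

These results have close relatives. Le Priol *et al.* [18] argued by scaling that local velocity correlations decay as $t^{-(1-\zeta/z)}$, where $\zeta$ and $z$ are the roughness and dynamical exponents. The first-return relation of Ref. [19] then suggests $\tau_{T_{\rm W}}=1+\zeta/z$. For Eq. (3), $\zeta=2\alpha-d$ and $z=\alpha$, and these arguments agree with our exponents.

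The soft detector is the occupation-time transform of a branching process [20]. Its scales $T^{d/\alpha-1}$ and $T/\ln T$ are familiar from occupation-time fluctuations and large deviations [21,22]. Similar logarithms govern clustering [23] and hitting probabilities [24] in the marginal dimensions. What we add is the waiting-time and Omori laws of a sharply thresholded signal, their proofs, and the universal amplitudes in Eqs. (5), (6) and (8).

Our results extend the hidden-avalanche mechanism from times below $T_{{\rm W},0}$ to times limited only by the stiffness and the drive. They also bear on the test proposed in Ref. [8]. A waiting-time tail that stays put when the threshold is varied does not establish that events trigger one another, so the field of view should be varied too.

The theorems concern Brownian disorder. For short-range correlated disorder one expects logarithmic corrections at $d=2\alpha$ and different exponents below it, and there $\tau_{T_{\rm W}}=1+\zeta/z$ remains a conjecture. We also do not estimate the threshold-dependent time at which the asymptotic laws set in.

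---

## Supplemental Material

### S1. Notation and the soft detector

Write $\theta=V_{\rm th}$, $J_*=\sum_xJ_x$, $\phi_*=\min_A\phi$, $p=d/\alpha-1$ and $P_t=e^{tL}$. For $f\ge0$ let $|f|=\sum_xf_x$. The $\ell^2$ product and norm are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. A hat denotes the Fourier transform, and $\int_k$ is the normalized integral over $[-\pi,\pi]^d$. Constants $C$ do not depend on $T$, $K$ or $\bar v$.

The return probability is $g(t)=\int_ke^{-t\psi}\simeq ct^{-d/\alpha}$. For $d>\alpha$ put $G(t)=\int_t^\infty g\simeq ct^{-p}/p$. Since $P_t(x,y)\le g(t)$, nonnegative $f,f'$ satisfy

$$\langle P_tf,P_{t'}f'\rangle\le|f|\,|f'|\,g(t+t').\tag{S1}$$

We use the known duality for Eq. (3) [14,16,20], which follows from Itô's formula. Let $f(t)\ge0$ be supported in $A$ and in a bounded time interval, with delta peaks in time allowed. Let $u$ solve $-\partial_tu=(L-K)u-u^2+f$ and vanish at late times. Then

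$$\mathbb E\Big[e^{-\int_t^\infty\langle f,v\rangle}\,\Big|\,v(t)\Big]=\exp\Big(-\langle u(t),v(t)\rangle-K\bar v\int_t^\infty|u|\Big).\tag{S2}$$

The stationary average of $e^{-\int\langle f,v\rangle}$ is $\exp(-K\bar v\int_{-\infty}^\infty|u|)$. Below, the argument $s$ of $u$ runs backward in time. By the comparison principle, $u$ is nonnegative and increases with the source.

With $Y_T=\int_0^TV\,dt$, define

$$\Delta_\lambda(T)=1-\mathbb Ee^{-\lambda Y_T}=1-e^{-\bar vQ_\lambda(T)},\qquad Q_\lambda(T)=K\int_0^\infty|u^K(s)|\,ds,$$

where

$$\partial_su^K=(L-K)u^K-(u^K)^2+\lambda\phi\,1_{s<T},\qquad u^K(0)=0.\tag{S3}$$

### S2. Comparison with the sharp threshold

**Lemma 1.** *There are constants $\rho>0$ and $\omega_\lambda>0$, independent of $T$, $K$ and $\bar v$, such that $\omega_\lambda\to\infty$ as $\lambda\to\infty$ and*

$$\frac{\Delta_\lambda(T)}{1+\lambda e^{\rho\theta}}\le\Delta(T)\le\frac{\Delta_\lambda(T+1)}{1-e^{-\omega_\lambda\theta}}.$$

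*Proof.* Let $\sigma=\inf\{t\ge0:V(t)\ge\theta\}$, so that $\Delta(T)=\Pr[\sigma\le T]$.

The drift of $V$ is at least $-(J_*+1)V$. Its quadratic variation grows at rate $2\sum_x\phi_x^2v_x\ge2\phi_*V$. Choose $\rho>0$ with $\rho^2\phi_*-\rho(J_*+1)=1$, and put $F(V)=e^{\rho\min(V,\theta)}$. Before time $\sigma$, the drift of $F(V)$ is at least $V$. Itô's formula and stationarity give

$$\mathbb EY_{\sigma\wedge T}\le\mathbb E\big[F(V(\sigma\wedge T))-F(V(0))\big]=\mathbb E\big[F(V(\sigma\wedge T))-F(V(T))\big]\le e^{\rho\theta}\Delta(T).$$

The last step holds because the difference vanishes when $\sigma>T$. The lower bound now follows from $\Delta_\lambda(T)\le\Delta(T)+\lambda\mathbb EY_{\sigma\wedge T}$.

For the upper bound, let $\omega_\lambda$ be the value at time $1$ of the solution of $\omega'=\lambda\phi_*-(J_*+1)\omega-\omega^2$ with $\omega(0)=0$. A source $\lambda\phi$ acting for unit time gives $u_x\ge\omega_\lambda$ on $A$. Also $\sum_{x\in A}v_x(\sigma)\ge V(\sigma)\ge\theta$. By the strong Markov property and (S2), the conditional mean of $\exp(-\lambda\int_\sigma^{\sigma+1}V)$ is at most $e^{-\omega_\lambda\theta}$. Hence $\Delta_\lambda(T+1)\ge(1-e^{-\omega_\lambda\theta})\Delta(T)$. ∎

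### S3. General estimates, and the range $\alpha<d<2\alpha$

In S3–S5, $\lambda$ is fixed and $u$ solves (S3) with $K=0$. We write $M_T(s)=|u(s)|$, and $M(s)$ for the same mass when the source is never switched off. The two agree for $s\le T$, and $M_T$ decreases for $s\ge T$.

*Removing $K$.* The function $e^{-Ks}u$ is a subsolution of (S3), so $e^{-Ks}u\le u^K\le u$. After time $T$, the mass $|u^K|$ decays at rate at least $K$. Thus, for $S\ge T$,

$$(e^{-KT}-e^{-KS})M_T(S)\le Q_\lambda(T)\le KS\,M(T)+M_T(S).\tag{S4}$$

In particular,

$$e^{-KT}M_T(\infty)\le Q_\lambda(T)\le(1+KT)M(T).\tag{S5}$$

*A lower bound for $\alpha<d\le2\alpha$.* Let $B(T)=\int_0^TG$, which diverges as $T\to\infty$. For large $T$, lower the source strength to $\lambda'=1/(2B(T))\le\lambda$. Then $u(s)\le\lambda'\int_0^{s\wedge T}P_{s-r}\phi\,dr$, and (S1) gives

$$\int_0^\infty\|u\|^2ds\le\frac{\lambda'^2}2\int_0^T\!\!\int_0^TG(|r-r'|)\,dr\,dr'\le\lambda'^2TB(T).$$

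The final mass equals $\lambda'T-\int_0^\infty\|u\|^2$. By monotonicity in the source, the original solution therefore satisfies

$$M_T(\infty)\ge T/(4B(T)).\tag{S6}$$

*The permanent source.* Put $y=\partial_su$ and $m=|y|=M'$. Then $\partial_sy=Ly-2uy$ with $y(0)=\lambda\phi$. Hence $y\ge0$, and $m=\lambda-\|u\|^2$ is positive and decreasing. For $s'>s$ we have $u(s')\ge u(s)\ge0$, so

$$m(s)-m(s')=\|u(s')\|^2-\|u(s)\|^2\ge\Big\|\int_s^{s'}y(r)\,dr\Big\|^2.\tag{S7}$$

*A Fourier bound.* Let $n(s)\ge0$ evolve under $L$ with a nonnegative sink. Suppose its initial value and its source are nonnegative multiples of $\phi$, with total mass $\Lambda$. With $\mu=|n|$,

$$\operatorname{Re}\hat n(s,k)\ge e^{-s\psi}\mu(s)-\psi\Big\{\int_0^s[\mu(r)-\mu(s)]_+\,dr+C\Lambda\Big\}.\tag{S8}$$

To see this, set $\delta=\mu-\operatorname{Re}\hat n=\sum_xn_x(1-\cos k\cdot x)$. The operator $L$ contributes $\psi(\mu-\delta)$ to $\delta'$, and the sink can only lower $\delta$. Each unit of injected mass adds $\sum_x\phi_x(1-\cos k\cdot x)\le C|k|^2\le C\psi$. Hence

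$$\delta(s)\le\int_0^s\psi e^{-\psi(s-r)}\mu(r)\,dr+C\Lambda\psi.$$

Inserting $\mu(r)\le\mu(s)+[\mu(r)-\mu(s)]_+$ gives (S8).

**Lemma 2.** *Let $\alpha\le d<2\alpha$, $0<\beta<1$ and $\beta\ge p$. Then $M(T)\le CT^\beta$.*

*Proof.* Let $s$ maximize $M(r)/r^\beta$ over $0<r\le T$. The maximum exists because $M(r)\le\lambda r$. It suffices to bound $M(s)/s^\beta$, so we may assume that $s>1$ and that $M(s)$ exceeds a large constant.

At the maximum, $m(s)\ge\beta M(s)/s$. Apply (S8) to $y$ and use $e^{-r\psi}\ge1-r\psi$. For $r\in[s/2,s]$ and $\psi(k)\le\beta/(4s)$ this gives

$$\operatorname{Re}\hat y(r,k)\ge m(r)-\psi\,[M(r)+C]\ge\beta M(s)/(2s).$$

This set of wave vectors has volume at least $s^{-d/\alpha}/C$. By (S7) and Parseval's identity,

$$2M(s)/s\ge m(s/2)\ge M(s)^2s^{-d/\alpha}/C.$$

Thus $M(s)\le Cs^p\le Cs^\beta$. ∎

For $\alpha<d<2\alpha$, $B(T)$ is of order $T^{1-p}$. Equations (S5) and (S6), and Lemma 2 with $\beta=p$, then give

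$$T^p/C\le Q_\lambda(T)\le CT^p\qquad(T\text{ large},\ KT\le1).\tag{S9}$$

### S4. The case $d=2\alpha$

**Lemma 3.** *For each $\lambda>0$, $Q_\lambda(T)\simeq T/(c\ln T)$ as $T\to\infty$ with $KT\to0$.*

*Proof.* Here $g(t)\simeq c/t^2$. We have $-m'(s)=2\int_0^s\langle y(r),y(s)\rangle\,dr$, and $y(s)\le P_{(1-\epsilon)s}\,y(\epsilon s)$ for $0<\epsilon<1$. Therefore (S1) gives

$$-m'(s)\le2m(\epsilon s)\int_0^sm(\epsilon r)\,g\big((1-\epsilon)(r+s)\big)\,dr.\tag{S10}$$

*Step 1: $m$ is slowly varying.* This is clear if $m$ has a positive limit, so suppose $m\to0$. With $\epsilon=1/2$, (S10) gives $-m'(s)\le Cm(s/2)M(s)/s^2$. Since $M(s)/s\to0$, the numbers $m_j=m(2^j)$ satisfy

$$m_j-m_{j+1}\le\epsilon_jm_{j-1},\qquad\epsilon_j\downarrow0.$$

There are arbitrarily large $j$ with $m_j\ge m_{j-1}/2$. Otherwise $M(T)=O(\ln T)$, contradicting (S6) because $B(T)\simeq c\ln T$. Start at such a $j$ with $\epsilon_j\le1/4$. Induction gives $m_{i+1}\ge(1-2\epsilon_i)m_i\ge m_i/2$ for all $i\ge j$. Hence $m_{i+1}/m_i\to1$, and the monotone function $m$ is slowly varying. Karamata's theorem [25] gives $M(s)\simeq s\,m(s)$.

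*Step 2: upper bound on $1/m$.* By Step 1, $\int_0^s|m(\epsilon r)-m(s)|\,dr=o(s\,m(s))$. Also $\int_0^s(r+s)^{-2}dr=1/(2s)$. So (S10) becomes

$$(1/m)'\le\frac{c+o(1)}{(1-\epsilon)^2s}.$$

Integrating and letting $\epsilon\to0$ gives $\limsup1/(m(s)\ln s)\le c$.

*Step 3: lower bound on $1/m$.* Fix $N>4$ and $N'>0$. By Step 1 and (S8),

$$\operatorname{Re}\hat y(r,k)\ge m(s)\,[e^{-r\psi}-o(1)]$$

uniformly for $r\in[s,Ns]$ and $\psi\le N'/s$. Insert this in (S7) and use Parseval's identity on that set of wave vectors. Letting $s\to\infty$ and then $N'\to\infty$ gives

$$\liminf_{s\to\infty}\frac{m(s)-m(Ns)}{m(s)^2}\ge c\int_1^N\!\!\int_1^N\frac{dr\,dr'}{(r+r')^2}=c\ln\frac{(N+1)^2}{4N}\ge c\ln\frac N4.$$

Thus $1/m(Ns)-1/m(s)\ge c\ln(N/4)-o(1)$. Sum along a geometric sequence and let $N\to\infty$. With Step 2, this proves $m(s)\simeq1/(c\ln s)$ and $M(T)\simeq T/(c\ln T)$.

*Step 4: little mass is lost after time $T$.* We have $u(T+r)\le\int_0^TP_{r+s/2}\,y(s/2)\,ds$. Minkowski's inequality, (S1) and Karamata's theorem give

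$$\big[M(T)-M_T(\infty)\big]^{1/2}=\Big[\int_0^\infty\|u(T+r)\|^2dr\Big]^{1/2}\le\int_0^Tm(s/2)\sqrt{G(s)/2}\,ds\le Cm(T)\sqrt T.$$

The loss is $O(T/\ln^2T)$, so $M_T(\infty)\simeq M(T)$. Equation (S5) completes the proof. ∎

### S5. The case $d=\alpha$

**Lemma 4.** *For each $\lambda>0$, $Q_\lambda(T)\simeq2/[c\ln(T_0/T)]$ as $T\to\infty$ with $\ln T/\ln T_0\to a\in(0,1)$.*

*Proof.* Here $g(t)\simeq c/t$. Write $\ell(s)=1/M_T(s)$. We first show that for fixed $b>1$,

$$\ell(T^b)\simeq\tfrac c2(b-1)\ln T.\tag{S11}$$

*Step 1: upper bound on $\ell$.* Fix $\epsilon\in(0,1)$. Lower the source strength to $\eta/T$, with $\eta$ small depending on $\epsilon$. This can only increase $\ell$. By (S1),

$$\|u(s)\|^2\le(\eta/T)^2\int_0^T\!\!\int_0^Tg(r+r')\,dr\,dr'\le C\eta^2/T.$$

Hence $\eta-C\eta^2/\epsilon^2\le M_T(s)\le\eta$ on $[T,T/\epsilon^2]$. For small $\eta$, the inequality

$$\ell(s)<(1+\epsilon)\,\ell(\epsilon s)\tag{S12}$$

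therefore holds on $[T/\epsilon,T/\epsilon^2]$.

For $s\ge T/\epsilon$ we have $-M_T'(s)=\|u(s)\|^2\le M_T(\epsilon s)^2g(2(1-\epsilon)s)$. So wherever (S12) holds and $T$ is large,

$$\ell'(s)\le c_\epsilon/s,\qquad c_\epsilon=\frac{(1+\epsilon)^3c}{2(1-\epsilon)}.$$

At a first point $s$ where (S12) failed, we would have

$$\epsilon/\eta\le\epsilon\,\ell(\epsilon s)=\ell(s)-\ell(\epsilon s)\le c_\epsilon\ln(1/\epsilon),$$

which is impossible for small $\eta$. Thus $\ell(s)\le2/\eta+c_\epsilon\ln(s/T)$ for all $s\ge T/\epsilon$. Letting $\epsilon\to0$ proves the upper half of (S11).

*Step 2: lower bound on $\ell$.* Return to the source strength $\lambda$ and put $S=T^b$. Step 1 gives $M_T(S)\ge1/(C\ln T)$. Lemma 2, with $\beta$ arbitrarily small, then gives $\ln[M_T(T)/M_T(S)]=o(\ln T)$.

Fix $\kappa\in(0,1/2)$. Let $Z\subset[T,S]$ be the set where $\kappa\ln s+\ln M_T(s)$ equals its running maximum over $[T,s]$. That maximum grows only on $Z$, at rate at most $\kappa$ in $\ln s$. Its total growth is at least $\kappa\ln(S/T)-o(\ln T)$. Therefore

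$$\int_Z\frac{ds}s\ge(b-1-o(1))\ln T.$$

Discarding the points $s<T\ln^2T$ does not affect this estimate.

For a remaining point $s\in Z$, we have $M_T(r)\le(s/r)^\kappa M_T(s)$ for every $r\le s$. For $r<T$ this follows from $M_T(r)\le M_T(T)$. Apply (S8) to $u$, with $\Lambda=\lambda T=o(sM_T(s))$. The expression in braces is at most $(2\kappa+o(1))\,sM_T(s)$. So on the set $\psi\le N/s$,

$$\operatorname{Re}\hat u(s,k)\ge M_T(s)\,[e^{-s\psi}-2\kappa N-o(1)].$$

Recall that $\int_ke^{-2s\psi}\simeq c/(2s)$. Given $\epsilon>0$, choose $N$ large and then $\kappa$ small. Parseval's identity gives

$$\ell'(s)=\|u(s)\|^2/M_T(s)^2\ge(c/2-\epsilon)/s$$

at these points. Elsewhere in $[T,S]$ we have $\ell'\ge0$. Integrating and letting $\epsilon\to0$ proves the lower half of (S11).

*Step 3.* Use $S=T^{(1+\epsilon)/a}$ in the left inequality of (S4), and $S=T^{(1-\epsilon)/a}$ in the right one. In the first case $e^{-KT}-e^{-KS}\to1$. In the second, $KS\,M(T)=o(1/\ln T)$ by Lemma 2. Now apply (S11) and let $\epsilon\to0$. ∎

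### S6. Proof of Theorem 1

For $d=2\alpha$ or $d=\alpha$, let $q(T)$ be the $\lambda$-independent asymptotic form given by Lemma 3 or Lemma 4. For each fixed $\lambda$, both $\Delta_\lambda(T)$ and $\Delta_\lambda(T+1)$ are asymptotic to $1-e^{-\bar vq(T)}$, uniformly in $\bar v$. In Lemma 1, take $T\to\infty$ first. Then take $\lambda\to0$ in the lower bound and $\lambda\to\infty$ in the upper bound. This gives

$$\Delta(T)\simeq1-e^{-\bar vq(T)}.\tag{S13}$$

Equation (2) also implies, for $T'>T$,

$$\frac{\Delta(T')-\Delta(T)}{T'}\le R(T)\le\frac{\Delta(T)}T.\tag{S14}$$

(a) Pass to any subsequence along which $X=\bar vT/(c\ln T)$ has a limit $X_*$. By (S13), the concave functions $\xi\mapsto\Delta(\xi T)/X$ converge pointwise to $(1-e^{-\xi X_*})/X_*$, read as $\xi$ when $X_*=0$. The limit is differentiable, so the one-sided derivatives converge too. At $\xi=1$ this says $TR(T)/X\to e^{-X_*}$, which is Eq. (5).

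(b) Lemma 1 with $\lambda=1$, together with (S9), gives $\bar vT^p/C\le\Delta(T)\le C\bar vT^p$. The same bounds hold at $NT$ for any fixed $N$. Apply (S14) with $T'=NT$ and $N$ large.

(c) The formula for $\Delta$ is (S13). Take $T'=T^{1+\epsilon}$ with $a(1+\epsilon)<1$. Then $\Delta(T')-\Delta(T)\ge\bar v/(C\ln T)$, and (S14) gives

$$\bar vT^{-1-\epsilon}/(C\ln T)\le R(T)\le1\cdot C\bar v/T.$$

Since $\epsilon$ is arbitrary, Eq. (6) follows. ∎

### S7. Proof of Theorem 2

For $z>0$, let $u_z$ solve $\partial_su=(L-K)u-u^2$ with $u_z(0)=z\phi$. By duality, $\mathbb Ee^{-zV}=e^{-\bar v\chi_K(z)}$ with $\chi_K(z)=K\int_0^\infty|u_z|$. Since $u_z(s)\le zg(s)$ at every site, for $s\ge r$ we have

$$e^{-zG(r)}\le\frac{u_z(s)}{e^{-K(s-r)}P_{s-r}u_z(r)}\le1.\tag{S15}$$

The argument for (S4) shows that $\chi_K(z)\to\chi(z)$ as $K\to0$, where $\chi(z)$ is the final mass at $K=0$. It satisfies $ze^{-zG(0)}\le\chi(z)<z$.

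For two times, put $\tilde u(s)=u_{z'}(t+s)$. Let $w$ solve the same equation with $w(0)=z\phi+\tilde u(0)$. The difference $f=u_z+\tilde u-w$ obeys

$$\partial_sf=(L-K)f-(u_z+\tilde u+w)f+2u_z\tilde u,\qquad f(0)=0,$$

so $f\ge0$. Duality gives

$$\mathbb Ee^{-zV(0)-z'V(t)}=e^{-\bar v[\chi_K(z)+\chi_K(z')-\mathcal E]},\qquad\mathcal E=K\int_0^\infty|f|\,ds.$$

The extra killing rate $u_z+\tilde u+w$ is at most $2(z+z')g(s)$. Mass injected into $f$ at time $s$ therefore contributes to $\mathcal E$ with a weight between $e^{-2(z+z')G(s)}$ and $1$.

Fix a large $r$. By (S1), injection times $s\le r$ contribute $O(g(t))=o(G(t))$. For $s>r$, use (S15), the $\ell^1$ convergence of $u_z(r)$ as $K\to0$, and the limit $P_t(x,y)/g(t)\to1$ for fixed $x,y$. These give

$$\langle u_z(s),\tilde u(s)\rangle=\chi(z)\chi(z')\,e^{-K(t+2s)}g(t+2s)\,(1+\text{error}).$$

The error vanishes uniformly in $s>r$ when first $t\to\infty$ and then $r\to\infty$. Since $Kt\to0$, integration over $s$ gives $\mathcal E\simeq\chi(z)\chi(z')G(t)$. As $\bar v\to0$, we conclude that

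$$\mathbb E[1-e^{-zV}]\simeq\bar v\chi(z),\qquad\mathbb E\big[(1-e^{-zV(0)})(1-e^{-z'V(t)})\big]\simeq\bar v\,[\bar v+G(t)]\,\chi(z)\chi(z').$$

After division by $z$ and $zz'$, the left-hand sides are the Laplace transforms of $\Pr[V>\theta]$ and $\Pr[V(0)>\theta,\,V(t)>\theta']$ in the threshold variables. These functions are monotone. The continuity theorem for Laplace transforms therefore gives a nonincreasing function $\nu$ such that, at its continuity points $\theta>0$,

$$\frac{\Pr[V>\theta]}{\bar v}\to\nu(\theta),\qquad\frac{\Pr[V(0)>\theta,\ V(t)>\theta]}{\bar v\,[\bar v+G(t)]}\to\nu(\theta)^2.$$

It remains to show that $\nu>0$. Since $\chi(z)/z$ is not constant, $\nu(\theta_0)>0$ at some continuity point $\theta_0>0$. If $V(0)>\theta_0$, then $v_x(0)>\theta_0$ for some $x\in A$. That coordinate dominates the diffusion

$$dU=-(J_*+1)U\,dt+\sqrt{2U}\,dW,\qquad U(0)=\theta_0,$$

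which exceeds $\theta/\phi_*$ at time $1$ with positive probability. By stationarity, $\Pr[V>\theta]\ge\Pr[V>\theta_0]/C$, so $\nu(\theta)>0$ for every $\theta$. Dividing the second limit by the square of the first gives Eq. (8). ∎

### S8. The whole-system detector

This is a standard excursion computation [26]. For an isolated avalanche at $K=0$, the variable $U=NV$ has generator $U\partial_U^2$. The increasing solution of $Uf''=sf$ that vanishes at zero is $f=\sqrt U\,I_1(2\sqrt{sU})$.

Put $U_*=NV_{\rm th}$, and normalize the excursions below $U_*$ so that the one ending the avalanche has unit rate. Their Laplace exponent is

$$U_*\frac{f'(U_*)}{f(U_*)}=1+\sum_{n\ge1}\frac{s}{s+j_n^2/4U_*},$$

by the product formula for $I_1$. The sum equals $s$ times the Laplace transform of Eq. (4), as required.
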